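\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Translation lengths without moment conditions]{Sharp growth of translation lengths of random isometries without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
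We determine the almost sure growth of translation length for every non-elementary random walk on a geodesic space with strongly contracting isometries, such as a Gromov hyperbolic space or a Teichm\"uller space. The translation length divided by the total length of the steps converges to a positive constant, which equals $1$ when the first moment is infinite. We also find exactly which bounds on the relative difference between displacement and translation length hold for all step distributions. In particular, this difference is $o\big(n^{-1}\log n\,(\log^{*}n)^{1+\epsilon}\big)$ for every $\epsilon>0$, and $\epsilon=0$ is not allowed.

We then drop independence. On Gromov hyperbolic spaces and Teichm\"uller spaces, translation length is asymptotic to displacement for stationary ergodic steps of finite entropy, provided that the path converges to the boundary in both directions and the past does not determine the forward limit. Neither the entropy condition nor the last condition can be removed.

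\noindent{\bf Keywords.} Random walk, translation length, spectral theorem, Teichm\"uller space, heavy tails, ergodic cocycle

\noindent{\bf MSC classes:} 20F67, 30F60, 60F15, 60G10, 60G50
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $X$ is a geodesic metric space with basepoint $x_0$, and $G$ is a countable group of isometries of $X$ that contains two independent strongly contracting elements. The principal examples are weakly hyperbolic groups acting on Gromov hyperbolic spaces, and the mapping class group $\Mod(\Sigma)$ of a closed orientable surface $\Sigma$ of genus at least two, acting on Teichm\"uller space with the Teichm\"uller metric. A probability measure $\mu$ on $G$ is \emph{non-elementary} if two such elements lie in the semigroup generated by its support. We write $|g|=d(x_0,gx_0)$ for the displacement of $g$ and $\tau(g)=\lim_k|g^k|/k$ for its translation length. Given random steps $g_1,g_2,\ldots$ in $G$, we put
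\[
\w_n=g_1\cdots g_n,\qquad S_n=|g_1|+\cdots+|g_n|,\qquad \Delta_n=|\w_n|-\tau(\w_n)\ge0.
\]
Unless we say otherwise, the steps are independent and have a non-elementary law $\mu$.

Maher and Tiozzo \cite{MT} proved that $\tau(\w_n)$ grows at least linearly in probability when $X$ is Gromov hyperbolic. Dahmani and Horbez \cite{DH} obtained the spectral theorem, that is, the strong law of large numbers for $\tau(\w_n)$, on Teichm\"uller space under a second moment condition. Baik, Choi and Kim improved both results.

\begin{thm}[{\cite[Theorems 1 and 2]{BCK}}]\label{thm:BCK}
Let $X$ be a separable Gromov hyperbolic space or Teichm\"uller space. There is $\mathcal L>0$ such that almost surely $\tau(\w_n)\ge\mathcal Ln$ for all large $n$. If $\E|g_1|<\infty$, then $\tau(\w_n)/n$ converges almost surely to the drift $\lambda=\lim_n\E|\w_n|/n$.
\end{thm}

Building on the pivotal times of Gou\"ezel \cite{Gou}, Choi \cite{Cho,ChoI,ChoII} extended Theorem \ref{thm:BCK} to our setting, with an exponential bound on $\Prob(\tau(\w_n)<Ln)$ for each $L<\lambda\in(0,\infty]$. He also estimated the discrepancy $\Delta_n$.

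\begin{thm}[{\cite[Theorem B]{ChoII}}]\label{thm:ChoiDisc}
If $\E|g_1|^p<\infty$ for some $p>0$, then $\Delta_n=o(n^{1/(2p)})$ almost surely. If $\E|g_1|<\infty$, then $\Delta_n=O(\log n)$ almost surely.
\end{thm}

When the first moment is infinite, these results do not determine the size of $\tau(\w_n)$. When all moments are infinite, they do not even show that $\tau(\w_n)$ is comparable to $|\w_n|$. A deterministic normalization should not be expected, since none exists for sums of positive random variables with infinite mean \cite{CR}. Our first theorem shows that $S_n$ is the right normalization for every $\mu$.

\begin{restatable}{theorem}{thmA}\label{thm:A}
For every non-elementary $\mu$ there is a constant $\theta\in(0,1]$ such that almost surely
\[
\lim_{n\to\infty}\frac{\tau(\w_n)}{|g_1|+\cdots+|g_n|}=\lim_{n\to\infty}\frac{|\w_n|}{|g_1|+\cdots+|g_n|}=\theta .
\]
We have $\theta=\lambda/\E|g_1|$ if $\E|g_1|<\infty$, and $\theta=1$ if $\E|g_1|=\infty$.
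\end{restatable}

Since $S_n/n\to\E|g_1|\in(0,\infty]$, this contains both assertions of Theorem \ref{thm:BCK}. In the case of infinite mean it transfers the classical theory of the sums $S_n$ to translation lengths. For example:

\begin{cor}[Stretch factors of heavy-tailed mapping classes]
Let $\mu$ be a non-elementary measure on $\Mod(\Sigma)$ with infinite first moment for the Teichm\"uller metric. Then the logarithm of the stretch factor of $\w_n$ is almost surely asymptotic to $S_n$. If $\Prob(|g_1|>t)\sim ct^{-\alpha}$ with $c>0$ and $0<\alpha<1$, then this logarithm divided by $n^{1/\alpha}$ converges in law to a positive $\alpha$-stable variable.
\end{cor}

The closest result that we know is due to P\'eneau \cite{Pen}. For products of random matrices, he compares the logarithm of the norm with the sum of the logarithms of the norms under fractional moment conditions, and deduces convergence to stable laws.

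By Theorem \ref{thm:A}, the ratio $\tau(\w_n)/|\w_n|$ always tends to $1$. Under a first moment condition, Theorem \ref{thm:ChoiDisc} gives the rate $(\log n)/n$. This rate fails in general, but very narrowly. Let $T_0=1$ and $T_{j+1}=e^{T_j}$, and let $\log^*n=\min\{j:T_j\ge n\}$.

\begin{restatable}{theorem}{thmB}\label{thm:B}
Let $\psi:[1,\infty)\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item If $\sum_j1/\psi(T_j)<\infty$, then for every non-elementary $\mu$, almost surely
\[
1-\frac{\tau(\w_n)}{|\w_n|}=o\Big(\frac{\psi(n)\log n}{n}\Big).
\]
\item If $\sum_j1/\psi(T_j)=\infty$, then $G$ carries a symmetric non-elementary $\mu$, with finite moments of all orders $p<1$, such that almost surely
\[
\limsup_{n\to\infty}\frac{n}{\psi(n)\log n}\Big(1-\frac{\tau(\w_n)}{|\w_n|}\Big)=\infty.
\]
\end{enumerate}
\end{restatable}

Thus the factor $\psi(n)=(\log^*n)^{1+\epsilon}$ suffices for all $\mu$ exactly when $\epsilon>0$. For an individual measure, there is an integral test for the discrepancy itself. Its divergence half uses the condition
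\begin{equation}\label{eqn:cross}
\sum_{g\in G}\mu(g)\log\frac1{\mu(g^{-1})}<\infty,
\end{equation}
which holds for every symmetric measure of finite entropy. Some condition is needed here, because $\Delta_n=0$ for positive words in a free group.

\begin{restatable}{theorem}{thmC}\label{thm:C}
Let $\mu$ be non-elementary with $\E|g_1|=\infty$, and let $f:(0,\infty)\to(0,\infty)$ be such that $f(t)/t$ is nondecreasing.
\begin{enumerate}
\item If $\sum_k\Prob(|g_1|\ge f(k))<\infty$, then $\Delta_n=o(f(\log n))$ almost surely.
\item If this series diverges and \eqref{eqn:cross} holds, then almost surely $\limsup_n\Delta_n/f(\log n)=\infty$.
\end{enumerate}
\end{restatable}

Taking $f(t)=t^{1/p}$, and using Theorem \ref{thm:ChoiDisc} when the mean is finite, we replace Choi's power of $n$ by the optimal power of $\log n$.

\begin{cor}[Polylogarithmic discrepancy]
If $\E|g_1|^p<\infty$ with $0<p<1$, then $\Delta_n=o((\log n)^{1/p})$ almost surely. Under \eqref{eqn:cross} and for $0<p\le1$, the bound $\Delta_n=O((\log n)^{1/p})$ holds almost surely if and only if $\E|g_1|^p<\infty$.
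\end{cor}

We next turn to dependent steps. For integrable ergodic cocycles of matrices, the spectral theorem holds with an upper limit in place of the limit \cite{AB,Mor}; see \cite{OR} for related results on hyperbolic spaces. The limit itself need not exist \cite{AB,AS}. Our last theorem gives a criterion for its existence that involves no mixing assumption, and it applies without moments as well. When $X$ is Gromov hyperbolic, let $(Y,y_0)=(X,x_0)$. When $X$ is Teichm\"uller space and $G=\Mod(\Sigma)$, let $Y$ be the curve complex and let $y_0$ be a curve.

\begin{restatable}{theorem}{thmD}\label{thm:D}
Let $X$ be Gromov hyperbolic or Teichm\"uller space. Let $(g_n)_{n\in\Z}$ be a stationary ergodic sequence in $G$ such that:
\begin{itemize}
\item[(a)] the law of $g_1$ has finite Shannon entropy;
\item[(b)] almost surely, $\w_ny_0$ converges to points $\xi^\pm\in\partial Y$ as $n\to\pm\infty$;
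\item[(c)] $\xi^+$ is not almost surely equal to a measurable function of $(g_n)_{n\le0}$.
\end{itemize}
Then there is $\mathcal L>0$ such that almost surely, for every $\epsilon>0$ and all large $n$,
\[
\tau(\w_n)\ge\mathcal Ln\qquad\text{and}\qquad1-\frac{\tau(\w_n)}{|\w_n|}\le n^{-1+\epsilon}.
\]
If also $\E|g_1|<\infty$, then $\Delta_n=O(\log n)$ and $\tau(\w_n)/n\to\lambda$ almost surely.
\end{restatable}

Boundary convergence is a hypothesis here. It is automatic when the first moment is finite and the drift in $Y$ is positive, which gives the following.

\begin{cor}[Spectral theorem for ergodic cocycles]\label{cor:ergodic}
Let $X$ be Gromov hyperbolic, and let $(g_n)_{n\in\Z}$ be stationary and ergodic with finite entropy and finite first moment. Then $\tau(\w_n)/n\to\lambda$ almost surely, except possibly when $\lambda>0$ and the past determines $\xi^+$.
\end{cor}

For finite-state Markov chains and H\"older Gibbs measures, the joint law of the past and the future is absolutely continuous with respect to the product of their laws. In that case (c) holds as soon as the law of $\xi^+$ has no atoms. Section \ref{subsec:examples} shows that Theorem \ref{thm:D} fails without (a) and fails without (c), even for bounded steps.

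The geometric input for Theorems \ref{thm:A}--\ref{thm:C} is Choi's deviation estimate, recalled in Theorem \ref{thm:dev}. We apply it after changing the scale of lengths by the function $t\mapsto t/\E[|g_1|\wedge t]$, which is familiar from Erickson's work \cite{Eri} on sums with undefined mean. On this scale every measure has all moments of order less than one. The cancellations along the path are then summed by the dyadic scheme of Mathieu and Sisto \cite{MS}.

Theorem \ref{thm:D} uses no pivoting. Its cut times descend from the persistent joints of \cite{MT,BCK}. Independence is replaced by the Shannon--McMillan--Breiman theorem, in the manner of the return time estimates of Ornstein and Weiss \cite{OW}. Conditions similar to (c) appear in Ledrappier's work \cite{Led} on the positivity of Lyapunov exponents.

\section{Preliminaries}

\subsection{Gromov products}

In any metric space we write $(p,q)_z=\frac12[d(p,z)+d(q,z)-d(p,q)]$. Moving one of the three points by a distance $r$ changes this number by at most $r$.

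Let $Y$ be Gromov hyperbolic, and extend the Gromov product to $p,q\in Y\cup\partial Y$ by the usual supremum of lower limits \cite[III.H.3]{BH}. It is infinite exactly when $p=q\in\partial Y$. We fix $\delta>0$ such that
\begin{equation}\label{eqn:hyp}
\begin{gathered}
(p,q)_z\ge\min\{(p,q')_z,(q',q)_z\}-\delta,\\
\big|(p,z')_z+(p,z)_{z'}-d(z,z')\big|\le\delta
\end{gathered}
\end{equation}
for all $z,z'\in Y$ and $p,q,q'\in Y\cup\partial Y$. We mostly use the first inequality in the form
\begin{equation}\label{eqn:swap}
(p,q)_z\le A\ \text{ and }\ (q,q')_z>A+\delta\quad\Longrightarrow\quad(p,q')_z\le A+\delta .
\end{equation}
The next lemma is \cite[Lemma 2.4(1)]{BCK} applied to an orbit.

\begin{lem}\label{lem:chain}
If an isometry $g$ of $Y$ satisfies $d(y_0,gy_0)>2(g^{-1}y_0,gy_0)_{y_0}+3\delta$, then $(g^{-j}y_0,gy_0)_{y_0}\le(g^{-1}y_0,gy_0)_{y_0}+2\delta$ for all $j\ge0$.
\end{lem}

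\subsection{Contracting isometries and random walks}

An isometry $g$ of $X$ is \emph{strongly contracting} if $A=(g^ix_0)_{i\in\Z}$ is a quasigeodesic and the closest point projections of $x$ and $y$ to $A$ are uniformly close whenever $d(x,y)\le d(x,A)$. Two such isometries $g,h$ are \emph{independent} if $(i,j)\mapsto d(g^ix_0,h^jx_0)$ is proper. Hyperbolic isometries of Gromov hyperbolic spaces are strongly contracting, and so are pseudo-Anosov mapping classes \cite{Min}.

We index the steps by $\Z$ and denote the shift by $\sigma$. The sample path is defined by $\w_0=1$ and $\w_n=\w_{n-1}g_n$ for all $n\in\Z$. Put $x_n=\w_nx_0$ and
\[
W_k=\sup_{i\le k\le j}(x_i,x_j)_{x_k}=W_0\circ\sigma^k .
\]

\begin{thm}[Choi]\label{thm:dev}
Let $\mu$ be non-elementary. There are constants $E_0,K_0,\kappa>0$ and $\N$-valued random variables $\upsilon,\check\upsilon$ with the following properties.
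\begin{enumerate}
\item Every geodesic $[x_i,x_j]$ with $i\le0$ and $j\ge\upsilon$ passes within $E_0$ of $\{x_0,\ldots,x_\upsilon\}$. Every geodesic $[x_i,x_j]$ with $i\le-\check\upsilon$ and $j\ge0$ passes within $E_0$ of $\{x_{-\check\upsilon},\ldots,x_0\}$.
\item For all $k\ge0$,
\begin{align*}
\Prob(\upsilon\ge k\mid g_{k+1},\ g_{-k},\ldots,g_0)&\le K_0e^{-\kappa k},\\
\Prob(\check\upsilon\ge k\mid g_{-k},\ g_1,\ldots,g_{k+1})&\le K_0e^{-\kappa k}.
\end{align*}
\item For each $n$ there is a random variable $\upsilon_n$ with the same law as $\upsilon$ such that $\Prob(\Delta_n>2|\w_{\upsilon_n}|)\le4K_0e^{-\kappa n/10}$.
\end{enumerate}
\end{thm}

Item (1) is the definition of $\upsilon,\check\upsilon$ combined with \cite[Proposition 3.11]{ChoI}, and (2) is \cite[Lemma 4.9]{ChoI}; both are restated in \cite[Sections 2 and 3]{ChoII}. Item (3) is \cite[Claim 3.3]{ChoII} together with the probability estimate preceding it. None of them requires a moment.

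The product $(x_i,x_j)_{x_0}$ is at most the distance from $x_0$ to $[x_i,x_j]$. Hence (1) gives
\begin{equation}\label{eqn:W}
W_0\le E_0+\min\Big\{\sum_{0\le k<\upsilon}|g_{k+1}|,\ \sum_{0\le l<\check\upsilon}|g_{-l}|\Big\}.
\end{equation}
Let $K=\max\{1,2/\kappa\}$. By (2), (3) and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eqn:disc}
\Delta_n\le2S_{\lfloor K\log n\rfloor}\qquad\text{for all large }n.
\end{equation}

\subsection{Sums of independent lengths}

For $t>0$, let
\[
\ell(t)=\E[|g_1|\wedge t]=\int_0^t\Prob(|g_1|>s)\,ds,\qquad a(t)=\frac t{\ell(t)},
\]
and let $a(0)=0$. The function $\ell$ is positive, concave, nondecreasing and $o(t)$. So $a$ is nondecreasing, unbounded, and continuous on $(0,\infty)$. It is subadditive because $a(t)/t$ is nonincreasing. For large $s$, let $b(s)$ be the largest solution of $a(t)=s$. Then $b(s)/s=\ell(b(s))$ is nondecreasing. Markov's inequality applied to $\sum_{i\le k}|g_i|\wedge t$ gives
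\begin{equation}\label{eqn:markov}
\Prob(S_k\ge t)\le k/a(t).
\end{equation}
If $Z$ is a finite sum of independent random variables with values in $[0,t]$, the Chernoff bounds read
\begin{equation}\label{eqn:chernoff}
\Prob(Z\ge2\E Z+st)\le e^{-s},\qquad\Prob(Z\le\E Z/2)\le e^{-\E Z/(8t)}.
\end{equation}

\begin{thm}[Feller \cite{Fel}]\label{thm:feller}
Suppose that $\E|g_1|=\infty$ and that $c_k/k$ is positive and nondecreasing for large $k$. If $\sum_k\Prob(|g_1|\ge c_k)<\infty$, then $S_k=o(c_k)$ almost surely.
\end{thm}

\section{Random walks without moment conditions}

\subsection{Cancellation along a sample path}

We first show that the cancellation at a given time is controlled by the \emph{shorter} of two independent steps. For power functions this is the doubling of moments found in \cite{MS,Cho,ChoI}.

\begin{lem}\label{lem:double}
For each $p\ge1$ there is $C_p<\infty$ such that every nondecreasing subadditive function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ satisfies
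\[
\|\varphi(W_0)\|_{L^p}\le\varphi(E_0)+C_p\big\|\varphi(|g_1|\wedge|g_2|)\big\|_{L^p}.
\]
\end{lem}

\begin{proof}
The minimum of two nonnegative numbers is subadditive in each of them. So \eqref{eqn:W} implies
\[
\varphi(W_0)\le\varphi(E_0)+\sum_{k,l\ge0}\varphi\big(|g_{k+1}|\wedge|g_{-l}|\big)\,\mathbf 1\{\upsilon\ge k,\ \check\upsilon\ge l\}.
\]
Given $g_{k+1}$ and $g_{-l}$, the event in the indicator has probability at most $K_0e^{-\kappa\max\{k,l\}}$. This follows from the first bound in Theorem \ref{thm:dev}(2) if $k\ge l$, and from the second if $l\ge k$. Minkowski's inequality gives the lemma with $C_p=\sum_{k,l}(K_0e^{-\kappa\max\{k,l\}})^{1/p}$.
\end{proof}

\begin{prop}\label{prop:disp}
If $\E|g_1|=\infty$, then $|\w_n|/S_n\to1$ and $W_n/S_n\to0$ almost surely.
\end{prop}

\begin{proof}
We truncate at $t_n=b(n^{2/3})$, so that $t_n=n^{2/3}\ell(t_n)$. Apply \eqref{eqn:chernoff} to $\sum_{i\le n}|g_i|\wedge t_n$. Since $\sum_ne^{-n^{1/3}/8}<\infty$, almost surely
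\begin{equation}\label{eqn:Slower}
S_n\ge\tfrac12n\ell(t_n)\qquad\text{for all large }n.
\end{equation}

By \eqref{eqn:markov} we have $\Prob(a(|g_1|)>s)\le1/s$ for large $s$, and therefore $\Prob(a(|g_1|\wedge|g_2|)>s)\le1/s^2$. Lemma \ref{lem:double} with $\varphi=a$ shows that $a(W_0)^{3/2}$ is integrable. Hence the probabilities $\Prob(W_k>t_k)=\Prob(a(W_0)^{3/2}>k)$ are summable. As $t_n$ increases to infinity, almost surely
\begin{equation}\label{eqn:Wmax}
\max_{1\le k\le n}W_k\le t_n\qquad\text{for all large }n.
\end{equation}
With \eqref{eqn:Slower}, this proves that $W_n/S_n\to0$.

Next, apply Lemma \ref{lem:double} with $p=1$ and $\varphi(s)=s\wedge t$. Because $\ell(t)\to\infty$, we get
\begin{equation}\label{eqn:Wmean}
\E[W_0\wedge t]\le E_0+C_1\int_0^t\Prob(|g_1|>s)^2\,ds=o(\ell(t))\qquad(t\to\infty).
\end{equation}

For $j\ge0$, cut $[0,n]$ at the multiples of $2^j$ and add up the distances $d(x_u,x_v)$ over the resulting intervals $[u,v]$. The total is $S_n$ for $j=0$ and $|\w_n|$ once $2^j\ge n$. Passing from $j$ to $j+1$ removes the odd multiples $k<n$ of $2^j$. Each removal lowers the total by $2\Gamma_{n,k}$, where
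\[
\Gamma_{n,k}=\big(x_{k-2^j},\,x_{(k+2^j)\wedge n}\big)_{x_k}\le W_k.
\]
Thus $S_n-|\w_n|=2\sum_{k=1}^{n-1}\Gamma_{n,k}$. The terms belonging to one value of $j$ depend on disjoint sets of steps, and at most $1+\log_2n$ values of $j$ occur. For each $j$, apply \eqref{eqn:chernoff} with $s=3\log n$ to the sum of the corresponding variables $\Gamma_{n,k}\wedge t_n$. The exceptional probabilities are summable over $j$ and $n$. Using \eqref{eqn:Wmax} and \eqref{eqn:Wmean}, we conclude that almost surely, for large $n$,
\[
S_n-|\w_n|\le4n\,\E[W_0\wedge t_n]+6(1+\log_2n)\,t_n\log n=o\big(n\ell(t_n)\big).
\]
This is $o(S_n)$ by \eqref{eqn:Slower}.
\end{proof}

\subsection{The weight of the first steps}

In view of \eqref{eqn:disc}, we must compare the first $K\log n$ steps with the first $n$. One maximal inequality handles an exponentially long range of $n$. This is the source of the sequence $T_j$.

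\begin{prop}\label{prop:tower}
If $\psi$ is positive and nondecreasing with $\sum_j1/\psi(T_j)<\infty$, then almost surely
\[
S_{\lfloor K\log n\rfloor}/S_n=o\big(\psi(n)(\log n)/n\big).
\]
\end{prop}

\begin{proof}
Let $N$ be large, let $M>0$, and put $t=b(N^2)$. Consider the following events.
\begin{itemize}
\item $|g_i|>t$ for some $1\le i\le N$. This has probability at most $1/N$ by \eqref{eqn:markov}.
\item $\sum_{i\le k}|g_i|\wedge t>Mk\ell(t)$ for some $k\ge1$. This has probability at most $1/M$ by the maximal ergodic inequality.
\item $S_n\le n\ell(t)/2$ for some $n\ge N^3$. By \eqref{eqn:chernoff}, this has probability at most $\sum_{n\ge N^3}e^{-n/(8N^2)}\le1/N$.
\end{itemize}
Outside these events, $S_k/S_n\le2Mk/n$ for all $k\le N$ and $n\ge N^3$. So with probability at least $1-1/M-2/N$,
\begin{equation}\label{eqn:range}
S_{\lfloor K\log n\rfloor}/S_n\le2MK(\log n)/n\qquad\text{for all }n\in[N^3,e^{N/K}].
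\end{equation}
For large $j$, the two intervals given by $N=T_j^{1/3}$ and $N=KT_j$ cover $[T_j,T_{j+1}]$. Fix $\epsilon>0$ and use \eqref{eqn:range} for both, with $M=\epsilon\psi(T_j)$. The probabilities of failure are summable in $j$. Since $\psi(T_j)\le\psi(n)$ for $n\ge T_j$, the ratio is eventually at most $2\epsilon K\psi(n)(\log n)/n$.
\end{proof}

\subsection{Mirror words}

To bound $\Delta_n$ from below, we wait until the last $k$ steps undo the first $k$ steps.

\begin{prop}\label{prop:mirror}
Suppose that $\E|g_1|=\infty$ and that \eqref{eqn:cross} holds, and let $H-2$ be the value of the sum in \eqref{eqn:cross}. Let $\mathcal K\subseteq\N$, and let $(c_k)_{k\in\mathcal K}$ satisfy
\[
a(c_k)\ge100k\quad(k\in\mathcal K),\qquad\sum_{k\in\mathcal K}\Prob(|g_1|\ge c_k)=\infty.
\]
Then almost surely there are infinitely many $k\in\mathcal K$ such that $\Delta_n\ge c_k$ for some $n\in[e^{Hk},2e^{Hk}]$.
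\end{prop}

\begin{proof}
For $k\in\mathcal K$, let $B_k$ be the event that $|g_k|\ge c_k$ and that some $n\in[e^{Hk},2e^{Hk}]$ satisfies
\begin{gather}
(g_{n-k+1},\ldots,g_n)=(g_k^{-1},\ldots,g_1^{-1}),\label{eqn:match}\\
(x_k,x_n)_{x_{n-k}}\le E_0+c_k/4.\label{eqn:junction}
\end{gather}
We claim that infinitely many $B_k$ occur. Put $p_k=\prod_{i\le k}\mu(g_i^{-1})$. By the strong law and the second Borel--Cantelli lemma, almost surely there are infinitely many $k\in\mathcal K$ with
\[
p_k\ge e^{-(H-1)k}\qquad\text{and}\qquad|g_k|\ge c_k.
\]
Condition on $g_1,\ldots,g_k$ having these two properties, with $k$ large. The times
\[
n=\lceil e^{Hk}\rceil+ik,\qquad1\le i\le\lceil1/p_k\rceil,
\]
lie in $[e^{Hk},2e^{Hk}]$. They satisfy \eqref{eqn:match} independently, each with probability $p_k$. So at least one of them does with probability at least $1-1/e$.

Fix one such $n$ and condition also on \eqref{eqn:match}. The left side of \eqref{eqn:junction} depends only on $g_{k+1},\ldots,g_n$, so the conditioning affects it only by prescribing the $k$ steps after time $n-k$. Apply \eqref{eqn:W} and the second bound of Theorem \ref{thm:dev}(2) at time $n-k$. Outside conditional probability $K_0e^{-\kappa k}$, that left side is at most $E_0+\sum_{l<k}|g_{n-k-l}|$. The last sum has the law of $S_k$, and
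\[
\Prob(S_k\ge c_k/4)\le k/a(c_k/4)\le4k/a(c_k)\le0.04.
\]
Since $\lceil1/p_k\rceil p_k\le2$, a union bound gives
\[
\Prob(B_k\mid g_1,\ldots,g_k)\ge1-1/e-2\big(0.04+K_0e^{-\kappa k}\big)\ge1/2.
\]
Almost surely this holds for infinitely many $k$. By L\'evy's zero--one law, $\bigcup_{k\ge k_0}B_k$ has probability one for every $k_0$, which proves the claim.

On $B_k$, the element $\w_n$ is conjugate to $g_{k+1}\cdots g_{n-k}$, so $\tau(\w_n)\le d(x_k,x_{n-k})$. Moreover,
\[
|\w_n|=2|\w_k|+d(x_k,x_{n-k})-2(x_0,x_n)_{x_k}-2(x_k,x_n)_{x_{n-k}}.
\]
Since $S_k\ge c_k$, Proposition \ref{prop:disp} yields, for large $k$,
\[
\Delta_n\ge2|\w_k|-2W_k-2E_0-c_k/2\ge(3/2-o(1))S_k\ge c_k.\qedhere
\]
\end{proof}

\subsection{Translation lengths along random walks}

The first three theorems follow from these propositions.

\thmA*

\begin{proof}
Inequality \eqref{eqn:disc} and Proposition \ref{prop:tower} with $\psi(t)=\sqrt t$ show that $\Delta_n=o(S_n)$. It remains to find the limit of $|\w_n|/S_n$. If $\E|g_1|=\infty$, it is $1$ by Proposition \ref{prop:disp}. Otherwise it is $\lambda/\E|g_1|\le1$ by Kingman's theorem and the strong law, and $\lambda>0$ by \cite{ChoI}.
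\end{proof}

\thmB*

\begin{proof}
By Theorem \ref{thm:A}, $|\w_n|\ge\theta S_n/2$ for large $n$. So (1) follows from \eqref{eqn:disc} and Proposition \ref{prop:tower}.

For (2), put $\psi_j=\psi(T_{2j+1})$ and $M_j=\psi_j\sum_{i=1}^j1/\psi_i$. By monotonicity, $\sum_j1/\psi_j=\infty$ and $M_j\ge j$. Hence $M_j/\psi_j\to\infty$, while $\sum_j1/M_j=\infty$ by the Abel--Dini theorem. The last series still diverges when it is restricted to $J=\{j:M_j\le j^2\}$.

Let $\phi,\phi'\in G$ be independent strongly contracting isometries, and let $\mu_0$ be uniform on $\{\phi^{\pm1},\phi'^{\pm1}\}$. For $j\ge1$ put
\[
N_j=T_{2j},\qquad h_j=\phi^{\lceil2^jN_j\rceil},\qquad t_j=|h_j|\asymp2^jN_j,
\]
and define
\[
\mu=\Big(1-\sum_{j\ge1}\frac1{N_j}\Big)\mu_0+\sum_{j\ge1}\frac{\delta_{h_j}+\delta_{h_j^{-1}}}{2N_j}.
\]
This measure is symmetric and non-elementary. It has finite entropy, infinite first moment, and finite moments of all orders $p<1$. Moreover $\ell(t_j)\asymp2^j$, so $a(t_j)\asymp N_j$. By \eqref{eqn:markov}, $a(t_j)\le N_j$.

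For large $j$, a step longer than $t_j$ occurs among the first $T_{2j+1}$ steps with probability at most $2T_{2j+1}/T_{2j+2}$. By \eqref{eqn:chernoff}, the sum $\sum_{i\le n}|g_i|\wedge t_j$ exceeds $3n\ell(t_j)$ with probability at most $e^{-n/N_j}$. So almost surely, for all large $j$,
\begin{equation}\label{eqn:Supper}
|\w_n|\le S_n\le3n\ell(t_j)\qquad\text{whenever }N_j^2\le n\le T_{2j+1}.
\end{equation}

For large $j\in J$, let $\mathcal K_j$ be the set of integers in $[N_j/(2M_j),\,N_j/M_j]$, and put $c_k=t_j$ for $k\in\mathcal K_j$. These sets are disjoint. Since $M_j\to\infty$, we have $a(c_k)\ge100k$, and
\[
\sum_{k\in\mathcal K_j}\Prob(|g_1|\ge c_k)\ge\frac1{3M_j}.
\]
Proposition \ref{prop:mirror} therefore applies. It gives infinitely many $j\in J$ for which $\Delta_n\ge t_j$ for some $n$ with
\[
\frac{N_j}{2j^2}\le\log n\le\frac{(H+1)N_j}{M_j}.
\]
For large $j$, such an $n$ lies in the range of \eqref{eqn:Supper}, and so $\psi(n)\le\psi_j$. Along these times,
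\[
\frac n{\psi(n)\log n}\cdot\frac{\Delta_n}{|\w_n|}\ge\frac{M_j}{\psi_j}\cdot\frac{a(t_j)}{3(H+1)N_j}\longrightarrow\infty.\qedhere
\]
\end{proof}

\thmC*

\begin{proof}
Since $f$ is increasing, the convergence of $\sum_k\Prob(|g_1|\ge f(Ak))$ does not depend on $A>0$. In case (1), Theorem \ref{thm:feller} thus gives $S_k=o(f(k/K))$, and we conclude by \eqref{eqn:disc}.

In case (2), fix $A\ge H+1$ and put $c_k=\max\{f(Ak),b(100k)\}$ for large $k$. Then $c_k/k$ is nondecreasing and $a(c_k)\ge100k$. We check that $\sum_k\Prob(|g_1|\ge c_k)=\infty$. If not, then $S_k=o(c_k)$ by Theorem \ref{thm:feller}. For $t=b(100k)$, the variable $Z=\sum_{i\le k}|g_i|\wedge t$ satisfies $\E Z=t/100$ and
\[
\E Z^2\le(\E Z)^2+t\,\E Z=101(\E Z)^2.
\]
The Paley--Zygmund inequality gives $\Prob(S_k\ge t/200)\ge1/404$. It follows that $b(100k)=o(c_k)$. But then $c_k=f(Ak)$ for large $k$, and the series diverges after all.

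By Proposition \ref{prop:mirror}, there are arbitrarily large $k$ and $n$ with $\log n\le(H+1)k$ and
\[
\Delta_n\ge f(Ak)\ge\frac A{H+1}f(\log n).
\]
Let $A$ tend to infinity through the integers.
\end{proof}

\section{Teichm\"uller space and the curve complex}

From now on, $X$ is Gromov hyperbolic or Teichm\"uller space, and $(Y,y_0)$ is as in the introduction. The curve complex is Gromov hyperbolic by \cite{MM}. The following proposition lets us control Gromov products in $X$ by looking at $Y$. It is a consequence of standard facts, and we include the proof.

\begin{prop}\label{prop:transverse}
Let $u_j,v_j\in G$, and suppose that $u_jy_0$ and $v_jy_0$ converge to distinct points of $\partial Y$. Then $\sup_j(u_jx_0,v_jx_0)_{x_0}<\infty$.
\end{prop}

\begin{proof}
This is clear if $X=Y$, so let $X$ be Teichm\"uller space. Fix a finite filling set $\alpha$ of simple closed curves. Intersection numbers with $\alpha$ are understood as sums over its members. By homogeneity and the compactness of $\mathcal{PMF}$, all measured foliations $F,F'$ satisfy
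\[
\sqrt{\Ext_{x_0}(F)}\asymp i(\alpha,F),\qquad i(F,F')=O\big(i(\alpha,F)\,i(\alpha,F')\big).
\]
Kerckhoff's formula \cite{Ker} therefore gives
\[
e^{|g|}=\sup_F\sqrt{\frac{\Ext_{gx_0}(F)}{\Ext_{x_0}(F)}}\asymp\sup_F\frac{i(g\alpha,F)}{i(\alpha,F)}\asymp i(\alpha,g\alpha),
\]
where the last lower bound comes from taking $F\in\alpha$. Consequently
\begin{equation}\label{eqn:int}
e^{-2(u_jx_0,v_jx_0)_{x_0}}\asymp\frac{i(u_j\alpha,v_j\alpha)}{i(\alpha,u_j\alpha)\,i(\alpha,v_j\alpha)}.
\end{equation}

Suppose that this tends to zero along a subsequence. After a further extraction, there are $\beta,\beta'\in\alpha$ with $i(\alpha,u_j\beta)\asymp i(\alpha,u_j\alpha)$ and $i(\alpha,v_j\beta')\asymp i(\alpha,v_j\alpha)$, and such that
\[
\frac{u_j\beta}{i(\alpha,u_j\beta)}\to F,\qquad\frac{v_j\beta'}{i(\alpha,v_j\beta')}\to F'
\]
for nonzero measured foliations $F,F'$. Klarreich \cite{Kla} identified $\partial Y$ with the set of topological classes of minimal foliations. She showed that if a sequence of curves converges to a point of $\partial Y$, then all its accumulation points in $\mathcal{PMF}$ belong to the corresponding class. The curves $u_j\beta$ and $v_j\beta'$ stay at bounded distance from $u_jy_0$ and $v_jy_0$. So $F$ and $F'$ are minimal and topologically distinct, which implies $i(F,F')>0$. The right side of \eqref{eqn:int} is then bounded away from zero, a contradiction.
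\end{proof}

\section{Stationary sequences of isometries}

In Sections \ref{subsec:cut}--\ref{subsec:stat} we assume the hypotheses of Theorem \ref{thm:D}. We write $\mu$ for the law of $g_1$, and put
\[
y_n=\w_ny_0,\qquad r_n=d_Y(y_0,y_n),\qquad\F_n=\text{the $\sigma$-algebra generated by }(g_i)_{i\le n}.
\]
The point $\xi^+$ lies in the boundary of the countable set $Gy_0$, which is a Polish space. Let $\nu$ be its conditional law given $\F_0$. Note that $\xi^\pm\circ\sigma^n=\w_n^{-1}\xi^\pm$.

\subsection{Cut times}\label{subsec:cut}

\begin{lem}\label{lem:atom}
Almost surely, $\nu$ has no atoms and $\xi^-\ne\xi^+$.
\end{lem}

\begin{proof}
If $\nu$ has an atom with positive probability, then there is an $\F_0$-measurable point $\zeta$ with $\Prob(\xi^+=\zeta)>0$. Put $p=\nu(\{\xi^+\})$. On the event $\{\xi^+=\zeta\}$, L\'evy's zero--one law gives
\[
p\circ\sigma^n=\Prob(\xi^+=\zeta\mid\F_n)\longrightarrow1.
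\]
Birkhoff's theorem then forces $\E p=1$. So $\nu$ is the Dirac mass at $\xi^+$, contrary to (c). The second assertion follows from the first because $\xi^-$ is $\F_0$-measurable.
\end{proof}

\begin{definition}\label{dfn:cut}
Given $C>0$, we call $k\in\Z$ a \emph{cut time} if:
\begin{enumerate}
\item $(x_i,x_j)_{x_k}\le C$ and $(y_i,y_j)_{y_k}\le C$ for all $i\le k\le j$;
\item $(ux_0,vx_0)_{x_k}\le C$ for all $u,v\in G$ such that $(uy_0,\xi^-)_{y_k}\ge C$ and $(vy_0,\xi^+)_{y_k}\ge C$.
\end{enumerate}
\end{definition}

Both conditions become weaker as $C$ grows. By Lemma \ref{lem:atom} and Proposition \ref{prop:transverse}, almost surely they hold at $k=0$ for some $C$. We fix $C$ so that $0$ is a cut time with probability at least $0.95$. The cut times then form a stationary set of density at least $0.95$. For a cut time $k\ge0$, condition (1) gives
\begin{equation}\label{eqn:cut}
r_j\ge(y_k,y_j)_{y_0}\ge r_k-C\quad(j\ge k),\qquad(y_k,\xi^+)_{y_0}\ge r_k-C.
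\end{equation}

The next lemma replaces Proposition \ref{prop:tower}. The idea is that finite entropy forces each early piece of the path, however far it moves, to be repeated many times.

\begin{lem}\label{lem:progress}
Let $\|g\|$ denote either $|g|$ or $d_Y(y_0,gy_0)$. There is $c>0$ such that the following hold almost surely.
\begin{enumerate}
\item $\|\w_n\|\ge cn$ for large $n$. Also $\|\w_n\|\ge\|\w_m\|+cm$ for all large cut times $m$ and all $n\ge2m$.
\item For all $A,\epsilon>0$ and all large $n$, every cut time $m\in[0,A\log n]$ satisfies $\|\w_m\|\le n^{-1+\epsilon}\|\w_n\|$.
\end{enumerate}
\end{lem}

\begin{proof}
By a \emph{word} we mean a nonempty finite sequence $w$ in the support of $\mu$, and $\|w\|$ refers to its product. An \emph{occurrence} of $w$ is an interval $[i,j]$ whose endpoints are cut times and for which $(g_{i+1},\ldots,g_j)=w$. Let $E_w$ be the event that an occurrence of $w$ begins at $0$.

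For a cut time $i\ge0$ and $j\ge i$, we have $\|\w_j\|\ge\|\w_i\|+\|\w_i^{-1}\w_j\|-2C$. Let $m$ be $0$ or a positive cut time, and suppose that $[m,n]$ contains $s$ disjoint occurrences of $w$. Applying this inequality at $m$ and at all their endpoints, we get
\begin{equation}\label{eqn:occ}
\|\w_n\|\ge\|\w_m\|-2C+s(\|w\|-4C).
\end{equation}
By (b), and by the properness of the action in the Teichm\"uller case, $\|\w_n\|\to\infty$. So some word $w$ has $\|w\|>4C$ and $\Prob(E_w)>0$. Its occurrences have positive density, and (1) follows from \eqref{eqn:occ}.

For (2), give a letter $g$ the weight $1-\log\mu(g)$, and give a word the sum of the weights of its letters. Then $\sum_we^{-\mathrm{weight}(w)}=\sum_{l\ge1}e^{-l}<1$. Let $0<\eta<\min\{\epsilon,1\}/2$, let $N$ be a power of $2$, and put $M=\lceil A\log2N\rceil$. Call a word \emph{light} if its weight is at most $\eta\log N$. There are at most $N^\eta$ light words. The weight of $g_1$ is integrable by (a). By Birkhoff's theorem, consecutive cut times in $[0,M]$ are $o(M)$ apart, and the words between them have weight $o(M)$, uniformly. These words are therefore light when $N$ is large.

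Let $E_w'\subseteq E_w$ be the event that, in addition, at most $N^{1-2\eta}$ occurrences of $w$ begin in $[0,N/2]$. For any sample path, at most $N^{1-2\eta}$ of its shifts by $i\in[0,N/2]$ lie in $E'_w$, as one sees by considering the first such $i$. Taking expectations gives $\Prob(E_w')\le2N^{-2\eta}$. Hence the probability that a shift by some $i\in[0,M]$ lies in $E'_w$ for some light $w$ is at most $2(M+1)N^{-\eta}$. This is summable over the powers of $2$.

Thus, for large $N$, each word $w$ between consecutive cut times in $[0,M]$ has at least $N^{1-2\eta}/(M+1)$ disjoint occurrences in $[0,N]$. For $n\in[N,2N]$, inequality \eqref{eqn:occ} gives
\[
\|w\|\le4C+(M+1)N^{2\eta-1}(\|\w_n\|+2C).
\]
Let $m_0$ be the first nonnegative cut time. For a cut time $m\in[0,M]$, the element $\w_m$ is the product of $\w_{m_0}$ and at most $M$ such words. Since $\|\w_n\|\ge cn$, we obtain $\|\w_m\|=O\big(n^{2\eta-1}(\log n)^2\|\w_n\|\big)$, which proves (2).
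\end{proof}

\subsection{The end of a path does not retrace its beginning}

\begin{prop}\label{prop:retrace}
There are constants $A,C'>0$ such that almost surely, for all large $n$ and all $m\in[A\log n,n]$,
\[
(\w_n^{-1}y_m,\xi^+)_{y_0}\le r_m+C'.
\]
\end{prop}

\begin{proof}
We first show that the path is unlikely to head toward a fixed point, and then allow that point to depend on the later steps.

For $y\in Gy_0$ and $R>0$, inequality \eqref{eqn:hyp} gives
\[
\nu\{\xi:(y,\xi)_{y_0}>R-\delta\}^2\le(\nu\otimes\nu)\{(\xi,\xi'):(\xi,\xi')_{y_0}>R-2\delta\}.
\]
By Lemma \ref{lem:atom}, the right side tends to $0$ as $R\to\infty$. Fix $R$ so that its square root has expectation at most $0.05$. Then fix $L\ge1$ with $\Prob((y_L,\xi^+)_{y_0}\le R+\delta)\le0.05$. By \eqref{eqn:hyp}, the random variable
\[
q=\sup_{y\in Gy_0}\Prob\big((y,y_L)_{y_0}>R\mid\F_0\big)
\]
satisfies $\E q\le0.1$.

Say that $\vec w_m=(g_1,\ldots,g_m)$ \emph{follows} $y\in Gy_0$ if $(y,y_{i+L})_{y_i}>R$ for at least $m/2$ indices $i\in[0,m-L]$. For fixed $y$, the indicator $I_i$ of this inequality is $\F_{i+L}$-measurable, and $\E[I_i\mid\F_i]\le q\circ\sigma^i$. Let
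\[
Q_m=\Big\{\sum_{0\le i<m}q\circ\sigma^i\le m/4\Big\}.
\]
Apply Azuma's inequality to the differences $I_i-\E[I_i\mid\F_i]$ in each residue class modulo $L$. With $\gamma=1/(32L)$, this gives
\[
\Prob\big(Q_m\cap\{\vec w_m\text{ follows }y\}\big)\le Le^{-\gamma m}.
\]
Write $P_m(w)=\Prob(\vec w_m=w)$, and let $\mathcal W_m$ be the set of $w$ with $P_m(w)>0$ and $\Prob(Q_m\mid\vec w_m=w)\ge1/2$. Then
\begin{equation}\label{eqn:follow}
P_m\{w\in\mathcal W_m:w\text{ follows }y\}\le2Le^{-\gamma m}\qquad\text{for every }y\in Gy_0.
\end{equation}
Birkhoff's theorem gives $\mathbf 1_{Q_m}\to1$ almost surely. By dominated convergence for conditional expectations along a filtration, $\Prob(Q_m\mid\vec w_m)\to1$ almost surely. Hence $\vec w_m\in\mathcal W_m$ for all large $m$.

Now let $P_m^+(w)=\Prob(\vec w_m=w\mid g_{m+1},g_{m+2},\ldots)$, and let $h$ be the entropy rate of the sequence, which is finite by (a). By the chain rule, $-\log P_m^+(\vec w_m)$ is a Birkhoff sum of the function $-\log P_1^+(g_1)$, whose mean is $h$. The Shannon--McMillan--Breiman theorem for countable alphabets \cite{Chu} gives $-\log P_m(\vec w_m)=hm+o(m)$ as well. So almost surely, for all large $m$,
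\begin{equation}\label{eqn:typical}
\vec w_m\in\mathcal W_m\qquad\text{and}\qquad P_m^+(\vec w_m)\le e^{\gamma m/2}P_m(\vec w_m).
\end{equation}

The point $z=\w_n^{-1}y_m=(g_{m+1}\cdots g_n)^{-1}y_0$ is determined by the steps after time $m$. Condition on those steps and use \eqref{eqn:follow}. The probability that \eqref{eqn:typical} holds and that $\vec w_m$ follows $z$ is then at most $2Le^{-\gamma m/2}$. With $A=4/\gamma$, this is summable over all pairs with $m\ge A\log n$. Hence almost surely, for large $n$ and all $m\in[A\log n,n]$, the word $\vec w_m$ does not follow $z$.

The cut times $i$ with $(y_{i+L},\xi^+)_{y_i}>R+\delta$ have density at least $0.9$. So one of them in $[0,m-L]$ satisfies $(z,y_{i+L})_{y_i}\le R$. By \eqref{eqn:swap}, $(z,\xi^+)_{y_i}\le R+\delta$. Moving the basepoint and using \eqref{eqn:cut}, we get
\[
(z,\xi^+)_{y_0}\le r_i+R+\delta\le r_m+C+R+\delta.\qedhere
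\]
\end{proof}

\subsection{Translation lengths along stationary sequences}\label{subsec:stat}

We combine Lemma \ref{lem:progress} and Proposition \ref{prop:retrace} to obtain the last theorem.

\thmD*

\begin{proof}
Fix a typical path and let $n$ be large. Choose cut times
\[
m\in[A\log n,2A\log n],\qquad k\in[2m,3m],\qquad n'\in[n/2,n].
\]
By Lemma \ref{lem:progress}, the quantities $r_m$, $r_k-r_m$ and $r_{n'}/r_k$ tend to infinity with $n$. By \eqref{eqn:cut} and \eqref{eqn:hyp},
\begin{equation}\label{eqn:far}
r_n\ge r_{n'}-C,\qquad(y_n,\xi^+)_{y_0}\ge r_{n'}-C-\delta,\qquad(y_k,\xi^+)_{y_0}\ge r_k-C.
\end{equation}
The terms $O(1)$ below do not depend on $n$ or $j$.

The points $\w_n^{-1}y_m$ and $\w_n^{-1}y_0$ are at distance $r_m$, so their Gromov product at $y_0$ is at least $r_n-r_m$. Starting from Proposition \ref{prop:retrace} and applying \eqref{eqn:swap} twice, we obtain
\[
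(\w_n^{-1}y_0,y_n)_{y_0}\le r_m+O(1).
\]
Thus Lemma \ref{lem:chain} applies to $\w_n$. Together with \eqref{eqn:swap} and \eqref{eqn:far}, it gives
\[
(p,\xi^+)_{y_0}\le r_m+O(1)\qquad\text{for }p=\w_n^{-j}y_0,\ j\ge0.
\]
This also holds for $p=\xi^-$, since $\xi^-\ne\xi^+$ and $r_m\to\infty$. For all these $p$, the last inequality in \eqref{eqn:far} lets us replace $\xi^+$ by $y_k$. Then \eqref{eqn:hyp} gives $(p,y_0)_{y_k}\ge r_k-r_m-O(1)$, and therefore
\[
(\w_n^{-j}y_0,\xi^-)_{y_k}\ge r_k-r_m-O(1)\ge C.
\]
On the other side,
\[
(\w_ny_k,\xi^+)_{y_k}\ge(y_n,\xi^+)_{y_0}-2r_k\ge C.
\]

Definition \ref{dfn:cut}(2) now shows that $(\w_n^{-j}x_0,\w_nx_k)_{x_k}\le C$ for all $j\ge0$. Equivalently,
\[
d(x_0,\w_n^{j+1}x_k)\ge d(x_0,\w_n^jx_k)+d(x_k,\w_nx_k)-2C.
\]
Summing over $j$ gives $\tau(\w_n)\ge d(x_k,\w_nx_k)-2C$. Hence
\[
\Delta_n\le2|\w_k|+2C\qquad\text{for a cut time }k\le6A\log n.
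\]
The first two assertions follow from Lemma \ref{lem:progress} for $|\cdot|$. If $\E|g_1|<\infty$, then $|\w_k|\le S_k=O(\log n)$ by Birkhoff's theorem, and $|\w_n|/n\to\lambda$ by Kingman's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ergodic}]
If $\lambda=0$, use $0\le\tau(\w_n)\le|\w_n|$. If $\lambda>0$, then $|\w_n|=\lambda|n|+o(|n|)$ and $|g_n|=o(|n|)$ as $n\to\pm\infty$. So $(x_n,x_{n+1})_{x_0}$ grows linearly in $|n|$, which implies convergence to the boundary in both directions \cite[Section 7]{Kai}. Now apply Theorem \ref{thm:D}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{subsec:examples}

The first example is of the same type as those in \cite{AB,AS}.

\begin{example}[Without condition (c)]
Let $G=\mathrm{PSL}(2,\Z)$ act on the hyperbolic plane. Choose a hyperbolic element $\phi$ and an involution $\rho$ with $\rho\phi\rho=\phi^{-1}$. Let the $u_n$ be independent and uniform on a finite set $U=\rho U$, and put $g_n=u_{n-1}^{-1}\phi u_n$. The law of $g_1$ is non-elementary for suitable $U$. Since $\w_n=u_0^{-1}\phi^nu_n$, the drift is positive and (a) and (b) hold. However, $\w_n$ is an involution whenever $u_n=\rho u_0$. So almost surely $\tau(\w_n)=0$ infinitely often.
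\end{example}

\begin{example}[Without condition (a)]
Let $X$ be the Cayley tree of a free group on two letters, with $x_0=1$. Let $(s_n)_{n\in\Z}$ be independent and uniform on the two letters. We say that each letter has \emph{rank} $1$, and that a positive word has rank $j+1$ if some word of rank $j$ appears in it exactly twice, as a prefix and as a suffix. The two appearances may overlap.

Almost surely every positive word appears infinitely often in $(s_n)$, in both directions. By induction on $j$, exactly one word of rank $j$ begins at each position, and exactly one ends there. Let $w_{n,j}$ be the one that ends at position $n$. It is both a prefix and a suffix of $w_{n,j'}$ for all $j'\ge j$.

For each positive word $w$, fix a tree automorphism $u_w$ that fixes the vertex $1$ and sends the vertex $w$ to $w^{-1}$. It sends each prefix of $w$ to the inverse of the suffix of the same length. Let $G$ be the countable group generated by the free group and all the $u_w$. Let the variables $J_n\ge0$ be independent of each other and of $(s_n)$, with $\Prob(J_n\ge j)=1/(j+1)$. Put $u_n=u_{w_{n,J_n}}$ if $J_n\ge1$, and $u_n=1$ otherwise. Then $u_n$ sends $w_{n,j}$ to $w_{n,j}^{-1}$ whenever $1\le j\le J_n$.

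The sequence $g_n=u_{n-1}^{-1}s_nu_n$ is a factor of a Bernoulli shift, so it is stationary and ergodic. We have $\w_n=u_0^{-1}s_1\cdots s_nu_n$ for $n>0$, and $(x_n)_{n\in\Z}$ runs along a geodesic at unit speed. Thus (b) holds. The point $\xi^+=u_0^{-1}(s_1s_2\cdots)$ has a non-atomic law even when $(s_n,J_n)_{n\le0}$ is given, so (c) holds too.

Let $w=s_1\cdots s_{n_j}$ be the word of rank $j$ that begins at position $1$. The times $n_j$ are distinct and independent of $(J_n)$. Since $\sum_j1/(j+1)=\infty$, almost surely $J_{n_j}\ge j$ for infinitely many $j$. For such $j$, on the event $\{J_0=0\}$, the isometry $\w_{n_j}=wu_{n_j}$ exchanges the vertices $1$ and $w$. Hence, with probability at least $1/2$, we have $\tau(\w_n)=0$ infinitely often, although $|\w_n|=n$ for all $n\ge0$.
\end{example}

\end{document}
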